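\documentclass[10pt,reqno,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Definition}[Theorem]{Definition}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\bS}{\mathbf S}
\newcommand{\oX}{\overline X}
\newcommand{\fin}{\hfill$\bigcirc$}

\begin{document}
\title{Pencils and automorphisms of Chow quotients of Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X(k,n)$ be the moduli space of $n$ ordered points, or hyperplanes, in
general position in $\CP^{k-1}$, and let $\oX(k,n)$ be Kapranov's
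compactification, the Chow quotient of the Grassmannian by the maximal torus.
We prove that every morphism from $\oX(k,n)$ to a curve factors through a
determinant cross ratio, and that for $n\ge5$ the automorphism group of
$\oX(k,n)$ is $\bS(n)$ if $n\ne2k$ and $\bS(n)\times\Z/2$ if $n=2k$. For $k=2$
the latter statement is Fulton's conjecture on $\overline M_{0,n}$, proved by
Bruno and Mella. We also determine all holomorphic maps $X(k,n)\to X(k',n')$
and all morphisms $\oX(k,n)\to\oX(k',n')$ whose image is not contained in the
boundary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent This paper is about the biregular geometry of the compact moduli
spaces of hyperplane arrangements.

Let $2\le k\le n-2$. The torus $T=(\C^*)^n$ acts on the Grassmannian $G=G(k,n)$
and preserves the open set $G^0$ where all Pl\"ucker coordinates are non-zero.
The quotient $X(k,n)=G^0/T$ parametrizes projective equivalence classes of $n$
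ordered points in $\CP^{k-1}$, no $k$ of which lie in a hyperplane. Taking the
closure of an orbit embeds $X(k,n)$ in the Chow variety of $G$. The closure
$\oX(k,n)$ of the image is the {\em Chow quotient} of M.~Kapranov \cite{Kap}.
It is the main component of the moduli space of stable hyperplane arrangements
\cite{HKT}.

For $k=2$ one obtains $X(2,n)=M_{0,n}$ and the Grothendieck--Knudsen space
$\oX(2,n)=\overline M_{0,n}$. W.~Fulton conjectured, and A.~Bruno and M.~Mella
proved \cite{BM}, that for $n\ge5$ every automorphism of $\overline M_{0,n}$ is
a permutation of the marked points. We solve the same problem for every $k$.
The answer involves the following classical constructions.

\begin{Definition}
Consider the maps
\begin{enumerate}
\item $X(k,n)\to X(k,n)$, permuting the points;
\item $X(k,n)\to X(k,n-1)$, deleting a point $(n\ge k+3)$;
\item $X(k,n)\to X(k-1,n-1)$, projecting from a point $(k\ge3)$;
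\item the {\em Gale duality} $X(k,n)\to X(n-k,n)$, induced by $V\mapsto V^\perp$;
\item the {\em Veronese map} $X(2,n)\to X(k,n)$, induced by the embedding of
$\CP^1$ in $\CP^{k-1}$ as a rational normal curve.
\end{enumerate}
A composition of maps (1)--(4) is called {\em forgetful}, and a composition of
maps (1)--(5) is called {\em standard}. Forgetful maps extend to morphisms of
the Chow quotients \cite[Theorem 1.6.6 and \S2.3]{Kap}; we use the same name
for the extensions. The forgetful maps to $X(2,4)=\C\setminus\{0,1\}$, or to
$\oX(2,4)=\CP^1$, are the {\em determinant cross ratios}. \fin
\end{Definition}

\noindent Our results are collected in one theorem.

\begin{Theorem}\label{main}
Let $2\le k\le n-2$ and $2\le k'\le n'-2$.

$a)$ Every morphism from $\oX(k,n)$ to a curve factors through a determinant
cross ratio $\oX(k,n)\to\CP^1$.

$b)$ Every non-constant holomorphic map $X(k,n)\to X(k',n')$ is standard.

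$c)$ A morphism $\oX(k,n)\to\oX(k',n')$ whose image meets $X(k',n')$ either
factors through a determinant cross ratio or extends a standard map. For
$n'\ge5$, the surjective morphisms are exactly the forgetful ones.

$d)$ For $n\ge5$,
$$
\Aut\oX(k,n)=\Aut X(k,n)=
\begin{cases}\bS(n),& n\ne2k,\\ \bS(n)\times\Z/2,& n=2k,\end{cases}
$$
where $\Aut X(k,n)$ is the group of biholomorphic maps and $\Z/2$ is generated
by the Gale duality.

The same statements hold for the normalizations of the Chow quotients.
\end{Theorem}

\begin{Remark}
For $k=k'=2$, the statements on morphisms to curves, on surjective morphisms
with connected fibers and on $\Aut\oX$ are the theorems of \cite{BM}. That
paper also contains a second proof of the first statement, due to J.~McKernan
and J.~Tevelev. Related results are known for $\overline M_{g,n}$ and Hassett
spaces (see \cite{MM}), for GIT quotients \cite{Sko,BoM}, for generalized
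spaces of complete collineations \cite{Fang}, and for the Chow quotients of two
small flag varieties \cite{BOS,BS}. We know of no earlier description of the
pencils or automorphisms of $\oX(k,n)$ for general $k$.

Bruno and Mella use the presentation of $\overline M_{0,n}$ as an explicit
blow-up of $\CP^{n-3}$ and argue by induction over its boundary. In higher rank
the boundary is governed by realization spaces of arbitrary matroids, and
$\oX(k,n)$ is in general not the log canonical model of $X(k,n)$
\cite{Laf,KT}. Our proof needs no description of the boundary. It yields the
statements about $X(k,n)$ and $\oX(k,n)$ from a single lemma. \fin
\end{Remark}

\begin{Remark}
The method comes from Y.~Feler's paper \cite{Fel}, which builds on the work of
V.~Lin \cite{Lin} for $k=2$. Feler proves an ``ABC lemma'' for products of
determinants and deduces that the non-constant holomorphic functions omitting
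$0$ and $1$ are the determinant cross ratios. He then recovers an equivariant
self-map of the space of generic configurations from its action on Lin's
simplicial complex of these functions. We follow this scheme, with base point
free pencils in place of functions omitting two values.

In part $b)$ no equivariance is assumed, and the source and the target may
differ. This part is an instance of B.~Farb's principle that maps between
moduli spaces come from classical constructions \cite{Farb}; for $k=k'=2$
compare \cite{Lin,CS}. The value $n=2k$ in part $d)$ is the one excluded from
the main theorem of \cite{Fel}. \fin
\end{Remark}

\noindent The proof goes as follows. In Section \ref{s2} we show that the
rational map $G\dashrightarrow\oX(k,n)$ is regular outside two explicit
families of subvarieties of codimension $2$. A morphism $\oX(k,n)\to\CP^1$
therefore gives a $T$-invariant pencil on $G$ whose base locus consists of such
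subvarieties. In Section \ref{s3} we compute the multidegree of this base locus
in two ways. The resulting identities force the pencil to be composed with a
cross ratio. In Section \ref{s4} we prove that every non-constant holomorphic
map acts equivariantly on the complex of cross ratios. Section \ref{s5}
recovers the map from this action. There we also show that a morphism as in
part $c)$ preserves the interior unless it factors through a cross ratio.

\begin{Remark}
The Veronese map also extends to the Chow quotients \cite{Gia}, so every
standard map occurs in part $c)$. Morphisms into the boundary of $\oX(k',n')$
are not classified here. \fin
\end{Remark}

\section{Some properties of Chow quotients}\label{s2}

\subsection{Notation and definitions}
Write $[n]=\{1,\dots,n\}$, $X=X(k,n)$, and let $\oX$ be either the Chow
quotient or its normalization. Primes refer to the corresponding objects for
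$(k',n')$.

A point of $G$ is represented by a $k\times n$ matrix $z=(z_{p,i})$ with
columns $v_1,\dots,v_n$. For a $k$-set $S\subset[n]$, let $d_S$ be the
corresponding minor. The minors are irreducible and pairwise non-proportional.
We write $Iab$ for $I\cup\{a,b\}$; in $d_{Iab}$ the columns are taken in the
indicated order. Two $k$-sets are {\em adjacent} if they have $k-1$ common
elements. The duality $G(k,n)\cong G(n-k,n)$ takes $d_S$ to
$\pm d_{[n]\setminus S}$.

For $\#J=k-1$ and $\#K=k+1$, put
$$
Z_J=\{z\mid (v_j)_{j\in J}\text{ are linearly dependent}\},\qquad
Z^K=\{z\mid (v_j)_{j\in K}\text{ do not span }\C^k\}.
$$
These are irreducible determinantal varieties of codimension $2$ in the space
of matrices. Let $U$ be the complement of their union. It consists of matrices
of rank $k$, and we denote its image in $G$ by the same letter.

On $G$, the variety $Z_J$ is given by $d_S=0$ for all $S\supset J$, and $Z^K$
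by $d_S=0$ for all $S\subset K$. So duality exchanges the two families and
preserves $U$. If $d_{Ja}=d_{Jb}=0$ at $z$, with $a\ne b$, then
$z\in Z_J\cup Z^{Jab}$. Thus {\em minors with adjacent index sets have no
common zero in $U$}.

\subsection{Determinant cross ratios}
For $\#I=k-2$ and distinct $a,b,c,e\notin I$, set
$$
\lambda=[I;a,b,c,e]=\frac{d_{Iac}\,d_{Ibe}}{d_{Iae}\,d_{Ibc}}\,.
$$
This is the usual cross ratio of the four points obtained by projecting the
points $a,b,c,e$ from the span of the points in $I$. Put
$$
I(\lambda)=I,\qquad Q(\lambda)=\{a,b,c,e\},\qquad
R(\lambda)=[n]\setminus(I\cup Q(\lambda)).
$$
Let $L$ be the set of all these functions; we call them simply cross ratios.

The divisor
\begin{equation}\label{div}
\Div\lambda=(Iac)+(Ibe)-(Iae)-(Ibc)
\end{equation}
determines $I$, and it determines $(a,b,c,e)$ up to a Kleinian permutation,
that is, up to the identity or a product of two disjoint transpositions.
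Kleinian permutations do not change $\lambda$. Hence $\Div\lambda$ determines
$\lambda$. Arbitrary permutations of $a,b,c,e$ act on $\lambda$ through the six
M\"obius maps preserving $\{0,1,\infty\}$. The group $\bS(n)$ acts transitively
on $L$ by $\sigma[I;a,b,c,e]=[\sigma I;\sigma a,\sigma b,\sigma c,\sigma e]$.

\begin{Lemma}\label{pull}
Every $\lambda\in L$ maps $X$ onto $\C\setminus\{0,1\}$. The pull-backs of
$\lambda=[I;a,b,c,e]$ under deletion, projection from the point $i$, Gale
duality and the Veronese map are obtained by replacing $I$ with $I$, $Ii$,
$R(\lambda)$ and $\varnothing$, respectively.
\end{Lemma}

\begin{proof}
The formulas for deletion and projection are immediate. The one for the
Veronese map follows from the Vandermonde formula, and it implies surjectivity.
Duality gives $\pm[R(\lambda);a,b,c,e]$. This function must omit the value $1$,
so the sign is $+$.
\end{proof}

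Fix a $k$-set $S_0$ and indices $a_0\in S_0$, $b_0\notin S_0$. Every point of
$X$ has a unique {\em normalized matrix}: its columns in $S_0$ form the
identity, and the remaining block $M=(M_{ab})_{a\in S_0,\,b\notin S_0}$ has
only ones in row $a_0$ and in column $b_0$. The other entries of $M$ identify
$X$ with an open subset of $\C^{(k-1)(n-k-1)}$.

\begin{Lemma}\label{norm}
$a)$ For rows $a\ne c$ and columns $b\ne e$ of $M$, the function
$M_{ab}M_{ce}/(M_{ae}M_{cb})$ belongs to $L$. In particular, the coordinates
$M_{ab}$ $(a\ne a_0,\ b\ne b_0)$ belong to $L$. Every element of $L$ is such a
coordinate for suitable $S_0,a_0,b_0$.

$b)$ Every maximal minor of the normalized matrix is, up to sign, a product of
elements of $L$.
\end{Lemma}

\begin{proof}
$a)$ The function in question is $[S_0\setminus\{a,c\};a,c,e,b]$.

$b)$ Use induction on $\#(S\setminus S_0)$. If this number is at most $1$,
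apply $a)$. Otherwise write $S=Iab$ with $a,b\notin S_0$ and choose distinct
$c,e\in S_0\setminus S$. Then
$d_{Iab}=[I;a,c,b,e]\,d_{Iae}d_{Icb}/d_{Ice}$, and $L$ is closed under
inversion.
\end{proof}

\subsection{Regularity of the quotient map}
Let $\Delta\subset\mathbb R^n$ be the hypersimplex. Its vertices are the
indicator vectors $\mathbf 1_S$ of the $k$-sets, and its edges join adjacent
sets. Let $Y$ be the closure of the $T$-orbit of $(1:\dots:1)$ in the Pl\"ucker
space. Write its Chow form as $\Phi=\sum_u\Phi_u$, where $\Phi_u$ has degree
$u(S)$ in the variables dual to the coordinate $d_S$. Then the orbit closure of
$p\in G^0$ has the Chow form
\begin{equation}\label{chow}
\sum_u\Big(\prod_S d_S(p)^{u(S)}\Big)\Phi_u\,.
\end{equation}
For a triangulation $\mathcal T$ of $\Delta$ without new vertices, let
$\phi_{\mathcal T}(S)$ be the total normalized volume of the simplices
containing $\mathbf 1_S$. We use the following theorem of Kapranov, Sturmfels
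and Zelevinsky (\cite{KSZ}, \cite[Ch.~8, Theorem 3.1]{GKZ}): {\em the convex
hull of the $u$ with $\Phi_u\ne0$ is the secondary polytope, that is, the
convex hull of all $\phi_{\mathcal T}$.}

\begin{Lemma}\label{reg}
The quotient map $G^0\to X$ extends to a morphism $U\to\oX$.
\end{Lemma}

\begin{proof}
Put $\ell_S(x)=\sum_{i\in S}x_i-k+1$ and
$C_S=\{x\in\Delta\mid\ell_S(x)\ge0\}$. The function $\ell_S$ equals $1$ at
$\mathbf 1_S$, vanishes at the neighbours of $\mathbf 1_S$ and is negative at
the other vertices. It changes sign along no edge, so $C_S$ is the convex hull
of $\mathbf 1_S$ and its neighbours. A simplex of $\mathcal T$ not containing
$\mathbf 1_S$ lies in $\{\ell_S\le0\}$. Therefore
\begin{equation}\label{cap}
\phi_{\mathcal T}(S)\ge\vol C_S\quad\text{for every }\mathcal T.
\end{equation}

Let $p_0\in U$ and $\mathcal N=\{S\mid d_S(p_0)=0\}$. No two members of
$\mathcal N$ are adjacent. Consider the regular subdivision of $\Delta$ given
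by the heights $1$ on $\mathcal N$ and $0$ elsewhere. For $S\in\mathcal N$, the
function $\ell_S$ is at most the height at every vertex, with equality exactly
at the vertices of $C_S$. So $C_S$ is a cell. It is a neighbourhood of
$\mathbf 1_S$ in $\Delta$, hence the only maximal cell containing
$\mathbf 1_S$. A triangulation refining this subdivision thus gives equality in
\eqref{cap} for all $S\in\mathcal N$ at once.

It follows that some vertex $u_0$ of the secondary polytope minimizes all the
coordinates $u(S)$, $S\in\mathcal N$. Divide \eqref{chow} by
$\prod d_S^{u_0(S)}$. All coefficients become regular at $p_0$, and the
coefficient of $\Phi_{u_0}\ne0$ becomes $1$. Hence the map to the Chow quotient
is regular at $p_0$. Since it is dominant and $U$ is smooth, it lifts to the
normalization.
\end{proof}

\section{Invariant pencils on the Grassmannian}\label{s3}

\subsection{Base locus lemma}
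The next lemma takes the place of the ABC lemma of \cite{Fel}. It does not
require any member of the pencil to be a product of minors.

\begin{Lemma}\label{key}
Let $f\colon U\to\CP^1$ be a non-constant $T$-invariant morphism on the open
set $U\subset G$. Then $f\in\C(\lambda)$ for some $\lambda\in L$.
\end{Lemma}

\begin{proof}
Write $f=A/B$ with co-prime polynomials $A,B$ in the entries of $z$. They are
semi-invariants of $\mathbf{GL}(k)\times T$ with the same character. By the
first fundamental theorem of invariant theory, there are integers $\delta\ge1$
and $w_1,\dots,w_n$ such that $A$ and $B$ are linear combinations of products
$d_{S_1}\cdots d_{S_\delta}$ in which each index $i$ occurs exactly $w_i$
times. Thus $0\le w_i\le\delta$ and $\sum w_i=k\delta$.

The common zeros of $A$ and $B$ are the indeterminacy points of $f$, so they
lie outside $U$. Hence the complete intersection $\{A=B=0\}$ has the cycle
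$$
\sum_J\alpha_JZ_J+\sum_K\beta_KZ^K,\qquad \alpha_J,\beta_K\ge0.
$$
Duality preserves the hypothesis and the conclusion of the lemma. It keeps
$\delta$, replaces $w_i$ with $\delta-w_i$, and exchanges the $\alpha$'s with
the $\beta$'s, replacing each index set with its complement.
\medskip

\noindent{\bf Step 1.} Give $z_{p,i}$ the weight $s_p+t_i$, and put
$s=\sum s_p$ and $t_J=\sum_{j\in J}t_j$. We use multidegrees, that is,
torus-equivariant classes \cite[Ch.~8]{MS}. The multidegree of a complete
intersection is the product of the weights of its equations. It is also the sum
of the multidegrees of the components, counted with multiplicities. The
Giambelli--Thom--Porteous formula \cite[Theorem 14.4]{Ful} gives
$$
[Z_J]=\sum_{p<q}s_ps_q+st_J+\sum_{\substack{i\le j\\ i,j\in J}}t_it_j,\qquad
[Z^K]=\sum_{p\le q}s_ps_q+st_K+\sum_{\substack{i<j\\ i,j\in K}}t_it_j.
$$
Consequently,
$$
\Big(\delta s+\sum_i w_it_i\Big)^2=\sum_J\alpha_J[Z_J]+\sum_K\beta_K[Z^K].
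$$
The coefficients of $s_1^2$, $s_1s_2$, $t_i^2$, $s_1t_i$ and $t_it_j$
$(i\ne j)$ yield
\begin{equation}\label{coef}
\begin{gathered}
\sum_J\alpha_J=\sum_K\beta_K=\delta^2,\qquad
\sum_{J\ni i}\alpha_J=w_i^2,\qquad
\sum_{K\ni i}\beta_K=2\delta w_i-w_i^2,\\
\sum_{J\ni i,j}\alpha_J+\sum_{K\ni i,j}\beta_K=2w_iw_j.
\end{gathered}
\end{equation}
Let $\alpha(i,j)$ be the sum of the $\alpha_J$ with $J$ containing both $i$ and
$j$. Let $\beta(i,j)$ be the sum of the $\beta_K$ with $K$ containing neither.
By \eqref{coef} and inclusion--exclusion,
\begin{equation}\label{square}
\alpha(i,j)+\beta(i,j)=(w_i+w_j-\delta)^2.
\end{equation}

\noindent{\bf Step 2.} With the notation $y_+=\max(y,0)$, we claim that
\begin{equation}\label{alpha}
\alpha(i,j)=(w_i+w_j-\delta)_+^2.
\end{equation}
Suppose that $r=w_i+w_j-\delta>0$. Take a matrix $z$ with $v_j=v_i$ such that
any $k$ of the columns other than $v_j$ are independent. Every product
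occurring in $A$ or $B$ has at least $r$ factors containing both $i$ and $j$.
So $A$ and $B$ vanish at $z$ to order at least $r$.

The point $z$ lies in no $Z^K$. It lies in $Z_J$ exactly when $i,j\in J$. In
that case the columns in $J$ have rank $k-2$, so $Z_J$ is smooth at $z$. On a
general affine plane through $z$, the curves $A=0$ and $B=0$ therefore have
intersection number $\alpha(i,j)$ at $z$. Both have multiplicity at least $r$
there, whence $\alpha(i,j)\ge r^2$. (For $k=2$ this shows that $r>0$ is
impossible.) By \eqref{square}, equality holds.

If $r<0$, the dual argument gives $\beta(i,j)\ge r^2$, so $\alpha(i,j)=0$ by
\eqref{square}. If $r=0$, then \eqref{square} gives $\alpha(i,j)=0$ directly.
This proves \eqref{alpha}.
\medskip

\noindent{\bf Step 3.} Put $x_i=w_i/\delta\in[0,1]$. Each $J$ has $k-1$
elements. Summing the identity for $w_i^2$ in \eqref{coef} over $i$, and
\eqref{alpha} over $j$, we obtain
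\begin{equation}\label{x}
\sum_i x_i=k,\qquad \sum_i x_i^2=k-1,\qquad
\sum_{j\ne i}(x_i+x_j-1)_+^2=(k-2)x_i^2\quad\text{for all }i.
\end{equation}
Let $I=\{i\mid x_i=1\}$ and $Q=\{i\mid0<x_i<1\}$. Since $\sum x_i(1-x_i)=1$,
the set $Q$ is not empty. By duality we may assume that
$\min_Qx_i\le\min_Q(1-x_i)$.

For $i\in Q$, the last identity in \eqref{x} reads
\begin{equation}\label{xQ}
\sum_{j\in Q\setminus\{i\}}(x_i+x_j-1)_+^2=(k-2-\#I)\,x_i^2.
\end{equation}
If $x_i$ is minimal on $Q$, the left side vanishes. Hence $\#I=k-2$. Now
\eqref{xQ} shows that $x_i+x_j\le1$ for all distinct $i,j\in Q$, and \eqref{x}
gives $\sum_Qx_i=2$ and $\sum_Qx_i^2=1$.

Let $y=\max_Qx_i<1$. Then $1=\sum_Qx_i^2\le2y$. If $y>1/2$, we bound the other
$x_i$ by $1-y$ and get the contradiction
$$
1\le y^2+(1-y)(2-y)=1-(2y-1)(1-y)<1.
$$
So $y=1/2$, and equality in $\sum_Qx_i^2\le y\sum_Qx_i$ forces $x_i=1/2$ on
$Q$. Thus $Q=\{a,b,c,e\}$ has four elements.

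Every minor occurring in $A$ or $B$ is now of the form $d_{Iij}$ with
$i,j\in Q$, and the four indices occur equally often in each product. It
follows that each product is a monomial in $d_{Iab}d_{Ice}$, $d_{Iac}d_{Ibe}$
and $d_{Iae}d_{Ibc}$. The Pl\"ucker relation eliminates the first of these.
Hence $A/B$ is a rational function of $[I;a,b,c,e]$.
\end{proof}

\subsection{Explicit description of pencils and of functions omitting two
values}
Lemmas \ref{reg} and \ref{key} give at once:

\begin{Theorem}\label{pencil}
Every morphism $\oX\to\CP^1$ has the form $\varphi(\lambda)$, where
$\lambda\in L$ and $\varphi\colon\CP^1\to\CP^1$ is a morphism.
\end{Theorem}

\noindent We also need the following theorem of Feler \cite{Fel}, due to Lin
\cite{Lin} for $k=2$. It too follows from Lemma \ref{key}.

\begin{Corollary}\label{omit}
Every non-constant holomorphic function $f\colon X\to\C\setminus\{0,1\}$
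belongs to $L$.
\end{Corollary}

\begin{proof}
As in \cite{Lin,Fel}, the big Picard theorem shows that $f$ is regular. So
$f=A/B$, where $A$, $B$ and $A-B$ are, up to constants, pairwise co-prime
products of minors. On each component of $\{A=B=0\}$ three distinct minors must
vanish.

Suppose that such a component contains a point $z\in U$. If $d_S(z)=0$, the
differential of $d_S$ at $z$ is a tensor $h_S\otimes c_S$ of rank one. Here
$h_S$ is a linear form killing exactly the columns in $S$, and $c_S$ is a
linear relation among the columns with support exactly $S$. For different $S$,
neither the $h_S$ nor the $c_S$ are proportional. A combination of two such
tensors with non-zero coefficients has rank two, so any three of them are
independent. This is impossible on a component of codimension $2$.

By Lemma \ref{key}, $f=\varphi(\lambda)$. By Lemma \ref{pull},
$\varphi^{-1}\{0,1,\infty\}\subset\{0,1,\infty\}$. The Riemann--Hurwitz formula
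gives $\deg\varphi=1$, and so $f\in L$.
\end{proof}

\section{Simplicial complex of cross ratios}\label{s4}

\subsection{Edges of the complex and the $\bS(n)$ action}
For $\lambda,\mu\in L$, write $\lambda\mid\mu$ if $\lambda(x)\ne\mu(x)$ for all
$x\in X$. Distinct cross ratios are not proportional, so by Corollary
\ref{omit} this is equivalent to $\lambda/\mu\in L$. The sets of pairwise
related functions are the simplices of the complex used in \cite{Lin,Fel}. Its
simplices are described in \cite{Fel}. We need only the edges, in the following
form.

\begin{Lemma}\label{edge}
We have $\lambda\mid\mu$ if and only if $\mu=(t\,u)\lambda$ for a transposition
with $t\in Q(\lambda)$ and $u\notin Q(\lambda)$.
\end{Lemma}

\begin{proof}
Let $\mu=(t\,u)\lambda$. If $u\in R(\lambda)$, then $\lambda\mid\mu$ because the
points $t$ and $u$ have distinct projections from $I(\lambda)$. The case
$u\in I(\lambda)$ is dual.

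Conversely, let $\lambda/\mu\in L$. Then $\Div\lambda-\Div\mu$ has four terms
with coefficients $\pm1$. So $\Div\lambda$ and $\Div\mu$ have exactly two terms
in common. If these two terms have the same sign, they determine $I$ and $Q$,
and $\mu$ is $\lambda/(\lambda-1)$ or $1-\lambda$. Then $\mu=\lambda$ where
$\lambda=2$ or $\lambda=1/2$, a contradiction.

So the common terms have opposite signs. After Kleinian permutations we may
write $\lambda=[I;a,b,c,e]$ and $\mu=[I';a',b',c,e]$ with $Ia=I'a'$. Then
$$
\Div(\lambda/\mu)=(Ibe)+(I'b'c)-(Ibc)-(I'b'e).
$$
Terms of opposite signs in \eqref{div} are adjacent, so $Ib$ and $I'b'$ differ
in exactly one element. These sets arise from $Ia=I'a'$ by exchanging $a$ for
$b$ and $a'$ for $b'$, respectively. Thus either $a=a'$, $b\ne b'$ and
$\mu=(b\,b')\lambda$, or $b=b'$, $a\ne a'$ and $\mu=(a\,a')\lambda$.
\end{proof}

\begin{Remark}\label{moves}
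Call the passage from $\lambda$ to $(t\,u)\lambda$ in Lemma \ref{edge} a {\em
move}. Let $n\ge5$, and let $i,j$ be both inside or both outside $Q(\lambda)$.
Choose $l$ on the other side. The identity $(i\,j)=(l\,j)(i\,j)(l\,i)$
expresses the passage from $\lambda$ to $(i\,j)\lambda$ as three moves. Hence
every permutation is a product of transpositions which, applied successively to
$\lambda$, are moves. In particular, the complex is connected. \fin
\end{Remark}

\begin{Lemma}\label{simp}
A non-constant holomorphic map $F\colon X\to X'$ induces a map
$F^*\colon L'\to L$ preserving the relation $\mid$.
\end{Lemma}

\begin{proof}
By Corollary \ref{omit}, each $F^*\lambda'$ is a constant in
$\C\setminus\{0,1\}$ or an element of $L$. By Lemma \ref{norm}, some
$F^*\lambda'$ is non-constant. This suffices if $n'=4$. If $F^*\lambda'\in L$
and $\lambda'\mid\mu'$, then $F^*\mu'$ is nowhere equal to $F^*\lambda'$. The
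latter takes every value in $\C\setminus\{0,1\}$, so $F^*\mu'$ is non-constant.
Now use connectedness.
\end{proof}

\subsection{Maps to $M_{0,5}$}

\begin{Lemma}\label{five}
Let $g\colon X\to X(2,5)$ be a non-constant holomorphic map. There is a unique
injection $\theta_g\colon[5]\to[n]$ such that each
$g^*[\varnothing;a,b,c,e]$ has the form
$[I;\theta_ga,\theta_gb,\theta_gc,\theta_ge]$, where $I$ may depend on
$a,b,c,e$.
\end{Lemma}

\begin{proof}
The functions $\mu_1=[\varnothing;1,2,3,4]$ and $\mu_2=[\varnothing;1,2,3,5]$
are coordinates on $X(2,5)$, and $\mu_1\mid\mu_2$. By Lemmas \ref{simp} and
\ref{edge}, after a Kleinian permutation we have $g^*\mu_1=[I;a,b,c,t]$ and
$g^*\mu_2=(t\,u)g^*\mu_1$, with $u\notin\{a,b,c,t\}$.

Define a forgetful map $g_0\colon X\to X(2,5)$ as follows: project from
$I\setminus\{u\}$, keep the points $a,b,c,t,u$ in this order, and apply the
Gale duality if $u\in I$. Lemma \ref{pull} shows that $g_0^*\mu_i=g^*\mu_i$ for
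$i=1,2$. So $g=g_0$, and $\theta_g=(a,b,c,t,u)$ has the required property. It
is unique because it is determined by the sets $\theta_g([5]\setminus\{j\})$.
\end{proof}

\begin{Lemma}\label{glue}
Let $g,h\colon X\to X(2,5)$ be non-constant holomorphic maps. Suppose that
$g^*\mu\mid h^*\mu$ for every cross ratio $\mu$ with $5\in Q(\mu)$. Then
$\theta_g=\theta_h$ on $[4]$.
\end{Lemma}

\begin{proof}
Write $\theta=\theta_g$, $\eta=\theta_h$, $\Omega=\theta[5]$,
$\Omega'=\eta[5]$ and $Q_j=[5]\setminus\{j\}$. Let $j\in[4]$. By Lemma
\ref{edge}, the sets $\theta Q_j$ and $\eta Q_j$ have exactly three common
elements. Moreover, if $\tau_j$ is the transposition of the two remaining
elements, then
\begin{equation}\label{klein}
\eta=\tau_j\,\theta\,\kappa_j\quad\text{on }Q_j
\end{equation}
for a Kleinian permutation $\kappa_j$ of $Q_j$.

If $\#(\Omega\cap\Omega')\le3$, then
$\Omega\cap\Omega'=\theta Q_j\cap\eta Q_j$ for all $j\in[4]$. This
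three-element subset of $\Omega$ would omit $\theta(1),\dots,\theta(4)$, which
is impossible.

Suppose that $\Omega=\Omega'$, and write $\eta=\theta\pi$ with $\pi\in\bS(5)$.
For $j\in[4]$ we have $\pi(j)\ne j$, and \eqref{klein} gives
$\pi=(j\ \pi(j))\kappa_j$. So $\pi$ is either a transposition moving $j$, or the
product of a $3$-cycle moving $j$ and a disjoint transposition. This cannot
hold for four values of $j$.

Thus $\Omega\setminus\Omega'=\{\omega\}$ and
$\Omega'\setminus\Omega=\{\omega'\}$. Put $\tau=(\omega\,\omega')$ and write
$\eta=\tau\theta\pi$ with $\pi\in\bS(5)$. At least two indices $j\in[4]$ differ
from both $\theta^{-1}(\omega)$ and $\eta^{-1}(\omega')$. For each of them
$\tau_j=\tau$, so $\pi$ equals $\kappa_j$ on $Q_j$ and fixes $j$. A Kleinian
permutation with a fixed point is trivial. Hence $\pi$ is the identity and
$\eta=\tau\theta$. Finally, $\omega=\theta(j)$ with $j\in[4]$ would give
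$\theta Q_j=\eta Q_j$. So $\omega=\theta(5)$, and the lemma follows.
\end{proof}

\subsection{Maps of the complex induced by holomorphic maps}
For an injection $\theta\colon[n']\to[n]$ and $\sigma\in\bS(n')$, let
$\sigma^\theta\in\bS(n)$ act as $\theta\sigma\theta^{-1}$ on the image of
$\theta$ and trivially elsewhere. The next theorem shows that the equivariance
assumed in \cite{Fel} is automatic at the level of moduli.

\begin{Theorem}\label{equiv}
Let $n'\ge5$, and let $F\colon X\to X'$ be a non-constant holomorphic map.
There is an injection $\theta\colon[n']\to[n]$ such that

$a)$ each $F^*[I';a,b,c,e]$ has the form
$[I;\theta a,\theta b,\theta c,\theta e]$;

$b)$ $F^*(\sigma\lambda')=\sigma^\theta F^*\lambda'$ for all
$\sigma\in\bS(n')$ and $\lambda'\in L'$.
\end{Theorem}

\begin{proof}
Composing $F$ with the Gale duality if necessary, we may assume that
$n'\ge k'+3$. Call a pair $\Pi=(I',P)$ of disjoint subsets of $[n']$ a {\em
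pentagon} if $\#I'=k'-2$ and $\#P=5$. Apply $F$, project from $I'$ and keep the
points in $P$. This gives a map $X\to X(2,5)$, which is non-constant by Lemma
\ref{simp}. Lemma \ref{five} provides an injection $\theta_\Pi\colon P\to[n]$.

Let $t\in P$, $u\notin P$, and let $\Pi^*=(t\,u)\Pi$. Number the elements of
$P\setminus\{t\}$ by $1,\dots,4$, and give the number $5$ to $t$ in $\Pi$ and
to $u$ in $\Pi^*$. A cross ratio involving $5$ then pulls back to $X'$ as
$\lambda'$ through $\Pi$ and as $(t\,u)\lambda'$ through $\Pi^*$, where
$t\in Q(\lambda')$ and $u\notin Q(\lambda')$. By Lemmas \ref{edge}, \ref{simp}
and \ref{glue}, $\theta_\Pi=\theta_{\Pi^*}$ on $P\setminus\{t\}$.

Fix $a\in[n']$. The stabilizer of $a$ in $\bS(n')$ is transitive on the
pentagons with $a\in P$. A transposition inside $P$ does not change the
pentagon. A transposition outside $P$ is a product of three of the above
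exchanges, by the identity of Remark \ref{moves} with $l\in P\setminus\{a\}$.
So all these pentagons are linked by exchanges with $t\ne a$, and
$\theta(a)=\theta_\Pi(a)$ does not depend on $\Pi$. Any two indices lie in a
common $P$, so $\theta$ is injective. Every element of $L'$ comes from a
pentagon, which proves $a)$.

If $\lambda'\mapsto(t\,u)\lambda'$ is a move, then
$F^*\lambda'\mid F^*((t\,u)\lambda')$. By Lemma \ref{edge}, these two functions
differ by a move. By $a)$, its transposition is $(\theta t\ \theta u)$. Now
$b)$ follows from Remark \ref{moves}.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{s5}

\subsection{Proof of part $a)$}
Let $\oX\to C$ be a surjective morphism to a curve; $C$ is then irreducible and
projective. Compose it with a finite map $C\to\CP^1$. By Theorem \ref{pencil},
all elements of $\C(C)\subset\C(X)$ are algebraic over $\C(\lambda)$ for some
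$\lambda\in L$. By Lemma \ref{norm}, $\C(X)$ is purely transcendental over
$\C(\lambda)$. Hence $\C(C)\subset\C(\lambda)$, which gives the required
morphism $\CP^1\to C$. \hfill$\square$

\subsection{Proof of part $b)$}\label{sb}
For $n'=4$ this is Corollary \ref{omit}. Let $n'\ge5$, and take $\theta$ from
Theorem \ref{equiv}. Fix $\lambda'\in L'$, and put $\lambda=F^*\lambda'$,
$I'=I(\lambda')$, $R'=R(\lambda')$.

A transposition $\sigma$ inside $I'$ or inside $R'$ fixes $\lambda'$, so
$\sigma^\theta$ fixes $\lambda$. Therefore each of $\theta I'$ and $\theta R'$
lies entirely in $I(\lambda)$ or entirely in $R(\lambda)$. Thus
$H=\theta^{-1}(I(\lambda))$ is one of the sets
$$
I',\qquad R',\qquad \varnothing,\qquad I'\cup R'.
$$
Let $g\colon X\to X(2+\#H,n')$ be the forgetful map that projects from
$I(\lambda)\setminus\theta[n']$ and keeps the points
$\theta(1),\dots,\theta(n')$. Write $\gamma$ for the Gale duality and $\nu$ for
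the Veronese map to $X'$. In the four cases, respectively, put
$$
F_0=g,\qquad F_0=\gamma g,\qquad F_0=\nu g,\qquad F_0=\nu\gamma g.
$$
By Lemma \ref{pull}, $F_0^*\lambda'=\lambda$, and $F_0^*$ satisfies Theorem
\ref{equiv}$(b)$ with the same $\theta$. Since $\bS(n')$ is transitive on $L'$,
we get $F_0^*=F^*$ on $L'$. Cross ratios separate points by Lemma \ref{norm},
so $F=F_0$. \hfill$\square$

\begin{Remark}\label{dom}
If $F$ is dominant, then it is forgetful. Indeed,
$\dim X'-\dim X(2,n')=(k'-2)(n'-k'-2)$. So $\nu$ is dominant only for $k'=2$ or
$k'=n'-2$, and then it is the identity or the Gale duality by Lemma
\ref{pull}. \fin
\end{Remark}

\subsection{Proof of part $c)$}
Let $F\colon\oX\to\oX'$ be a morphism whose image meets $X'$. For
$\lambda'\in L'$, the function $F^*\lambda'$ is a morphism $\oX\to\CP^1$ that
is not identically $0$, $1$ or $\infty$. By Theorem \ref{pencil}, it is a
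rational function of one cross ratio, which may depend on $\lambda'$.
\medskip

\noindent{\bf Case 1.} {\em Every $F^*\lambda'$ omits $0,1,\infty$ on $X$.}
By Lemma \ref{norm}, the pull-back of a normalized matrix of $X'$ is regular on
$X$, and its maximal minors vanish nowhere. It defines a morphism $X\to X'$
that agrees with $F$ on a dense open set, hence on all of $X$. By part $b)$,
$F$ is constant or extends a standard map.
\medskip

\noindent{\bf Case 2.} {\em Some $F^*\lambda_0'=\varphi(\lambda)$ takes one of
the values $0,1,\infty$ on $X$.} After permuting the quadruple of $\lambda_0'$,
we may assume that $\varphi(y)=0$ for some $y\in\C\setminus\{0,1\}$. We show
that $F$ factors through $\lambda=[I;a,b,c,e]$.

The hypersurface $\Gamma=\{\lambda=y\}\subset X$ is non-empty and is given by
the polynomial $d_{Iac}d_{Ibe}-y\,d_{Iae}d_{Ibc}$. This polynomial is
irreducible. Otherwise it would be a product of two semi-invariants of degree
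one in the minors. These are multiples of single minors, which have no zeros on
$X$.

If $\mu\in L$ is constant on $\Gamma$, then our polynomial divides the
analogous polynomial for $\mu$, so the two are proportional. Comparing their
degrees in each column gives $I(\mu)=I(\lambda)$ and $Q(\mu)=Q(\lambda)$. Hence
$\mu\in\C(\lambda)$. A non-zero rational function of $\mu$ can have a zero or a
pole along $\Gamma$ only if $\mu$ is constant on $\Gamma$. Therefore
\begin{equation}\label{ord}
\ord_\Gamma F^*\lambda'\ne0\ \Longrightarrow\ F^*\lambda'\in\C(\lambda)
\qquad(\lambda'\in L').
\end{equation}

Choose a normalized matrix of $X'$ whose block $M$ has $\lambda_0'$ as an
entry. Let $\Lambda_1$ and $\Lambda_2$ be the lattices of integer vectors with
sum zero, indexed by the rows and the columns of $M$. Call the differences
$\epsilon_i-\epsilon_j$ of distinct basis vectors {\em roots}. If $\chi$ is a
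non-zero homomorphism from such a lattice to an abelian group, then the roots
outside $\ker\chi$ generate the lattice. Indeed, if
$\chi(\epsilon_i-\epsilon_j)=0$, choose $l$ with
$\chi(\epsilon_i-\epsilon_l)\ne0$ and write
$\epsilon_i-\epsilon_j=(\epsilon_i-\epsilon_l)+(\epsilon_l-\epsilon_j)$.

Consider the bimultiplicative map
$$
\rho\colon\Lambda_1\times\Lambda_2\to\C(X)^*,\qquad
\rho(\xi,\zeta)=\prod_{i,j}(F^*M_{ij})^{\xi_i\zeta_j}.
$$
By Lemma \ref{norm}, its value on a pair of roots is the pull-back of a cross
ratio. The bilinear form $\ord_\Gamma\rho$ is non-zero, because
$\ord_\Gamma F^*\lambda_0'>0$.

Let $\xi$ be a root with $\ord_\Gamma\rho(\xi,\cdot)\ne0$. The roots $\zeta$
with $\ord_\Gamma\rho(\xi,\zeta)\ne0$ generate $\Lambda_2$. By \eqref{ord},
$\rho(\xi,\Lambda_2)\subset\C(\lambda)$. Such roots $\xi$ generate $\Lambda_1$,
so all values of $\rho$ lie in $\C(\lambda)$. In particular, all $F^*M_{ij}$
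do. They define a rational map $\CP^1\dashrightarrow X'$, which extends to a
morphism $\psi\colon\CP^1\to\oX'$ with $F=\psi\circ\lambda$.
\medskip

Finally, let $n'\ge5$, so that $\dim X'\ge2$. A surjective $F$ cannot factor
through $\CP^1$, so it is forgetful by Remark \ref{dom}. Conversely, forgetful
maps extend to surjective morphisms of the Chow quotients, and these lift to
the normalizations. \hfill$\square$

\subsection{Proof of part $d)$}
By parts $b)$, $c)$ and Remark \ref{dom}, every automorphism of $X$ or $\oX$ is
forgetful. It preserves the number of points, so it is composed of permutations
and Gale dualities. The duality is involutive and commutes with permutations.
An odd number of dualities can occur only if $n=2k$.

It remains to check that the resulting action is faithful. For $n\ge5$, a
non-trivial permutation changes $Q(\lambda)$ for some $\lambda$. The duality
preserves every $Q(\lambda)$. When $n=2k\ge6$, it exchanges the non-empty sets
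$I(\lambda)$ and $R(\lambda)$, so it is not the identity. Hence the group is
$\bS(n)$ for $n\ne2k$ and $\bS(n)\times\Z/2$ for $n=2k$. \hfill$\square$

\end{document}
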